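\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{crl}{Corollary}
\newtheorem{prp}{Proposition}
\newtheorem{cnj}{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Inscribed Trefoils in Knots of Every Nontrivial Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every nontrivial tame knot in $\R^3$ with no planar subarc contains six points which form a trefoil when they are joined by segments in their cyclic order. No differentiability is assumed, and the trefoils can be found arbitrarily close to an alternating quadrisecant. This removes the condition on the Conway polynomial from a theorem of Hugelmeyer, replaces analyticity by the absence of planar subarcs, and proves his conjecture relating inscribed trefoils to quadrisecants.
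\end{abstract}

\section{Introduction}

In this paper a knot is a continuous $\Z$-periodic map $\gamma:\R\to\R^3$ which is injective on $[0,1)$, and $K$ denotes its image. An \emph{inscribed trefoil} is a hexagon with vertices $\gamma(t_1),\dots,\gamma(t_6)$, where $t_1<\dots<t_6<t_1+1$, which is a trefoil of either handedness. An \emph{alternating quadrisecant} consists of points $\gamma(s_1),\gamma(s_3),\gamma(s_2),\gamma(s_4)$ lying on a line in that order, where $s_1<s_2<s_3<s_4<s_1+1$. The knot has \emph{no planar subarc} if $\gamma$ maps no interval of positive length into a plane. We prove the following.

\begin{thm}\label{main}
Every nontrivial tame knot with no planar subarc has an inscribed trefoil. Moreover, it has an alternating quadrisecant such that, for every $\eps>0$, some inscribed trefoil has each of its vertices within $\eps$ of one of the four points of the quadrisecant.
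\end{thm}

A regular analytic knot is tame, and if it has a planar subarc then it is planar and hence trivial. So we have a corollary.

\begin{crl}\label{analytic}
The conclusions of Theorem \ref{main} hold for every analytic parameterization, with nonvanishing derivative, of every nontrivial knot type.
\end{crl}

Hugelmeyer \cite{H} proved that an analytic knot with nonvanishing derivative has an inscribed trefoil if the quadratic coefficient of its Conway polynomial is nonzero. He suggested that nontriviality of the knot might be enough, asked how much regularity is needed, and conjectured that the trefoils can be found near an alternating quadrisecant \cite[Conjecture 1]{H}. Corollary \ref{analytic} confirms the suggestion and the conjecture. Yoshida's preprint \cite{Y} treats smooth knots for which the quadratic coefficient is odd. Both papers rest on an intersection number which is a multiple of that coefficient, so neither applies when it vanishes. Theorem \ref{main} covers all nontrivial knot types and allows curves that are nowhere differentiable or have infinite length. Its proof also applies to any wild knot with no planar subarc which lies inside a knotted solid torus with nonzero winding number.

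Our topological input is the argument of Pannwitz \cite{P}, Schmitz \cite{S} and Denne \cite{D} for the existence of alternating quadrisecants, which is explained in \cite{PS}. The idea of turning such a quadrisecant into a trefoil by doubling two of its points is due to Hugelmeyer, who proposed doubling the middle two. We double an outer point and its neighbor instead. Section 2 shows that the two resulting chords give coordinates in which a trefoil is recognized by three inequalities. Section 3 shows that the quadrisecant argument still works when the secant ray is bent in two independent ways, one for each of the two remaining points. Section 4 deals with curves so irregular that they have an open set of quadrisecants. For all other curves, Section 5 bends the rays so that the inequalities hold and the six points are not coplanar.

We have not been able to remove the hypothesis on planar subarcs. In particular, the theorem says nothing about polygons, and it does not contain Yoshida's statement for smooth knots that have a planar subarc. We return to this in Section 6.

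\section{An Open Set of Hexagonal Trefoils}

A \emph{frame} is a quadruple $F=(x_1,x_2,y_1,y_2)$ of points of $\R^3$. For $w\in\R^4$ we write
$$F\cdot w=-w_1x_1+w_2y_1+w_3y_2-w_4x_2 .$$
Let $W$ be the affine space $\{w: -w_1+w_2+w_3-w_4=1\}$, and let $W_0$ be the linear subspace parallel to it. The map $w\mapsto F\cdot w$ takes $W$ onto the affine span of $F$. For $w,w'\in W$, we write $w\succ w'$ if all eight entries are positive and
$$\frac{w_1}{w_1'}<\frac{w_2}{w_2'}<\frac{w_3}{w_3'}<\frac{w_4}{w_4'} .$$
This is an open condition. Hexagonal trefoils were analyzed by Calvo \cite{C}. We only need the following sufficient condition, whose model is the twisted prism used in \cite{H}.

\begin{prp}\label{hex}
If the frame $F$ is not coplanar and $w\succ w'$, then the hexagon with consecutive vertices $x_1,\ x_2,\ F\cdot w,\ y_1,\ y_2,\ F\cdot w'$ is a trefoil.
\end{prp}

\begin{proof}
Four of the vertices can be coplanar only if an entry of $w$ or $w'$ vanishes, or if a minor $w_iw_j'-w_jw_i'$ with $i\ne j$ vanishes. Neither happens, so the hexagon is embedded.

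The set of pairs with $w\succ w'$ is open in $W\times W$. It projects onto the convex set of positive $w'\in W$, and its fibers are convex. (To see that the fiber over $w'$ is nonempty, multiply the entries of $w'$ by increasing numbers close to $1$ and rescale.) Hence this set is path connected. Any two non-coplanar frames are affinely equivalent, so all the hexagons in the statement have the same knot type up to mirror image. It remains to check one example.

Place $p_1,\dots,p_6$ on the unit cylinder about the vertical axis, at the angles $0^\circ$, $270^\circ$, $120^\circ$, $30^\circ$, $240^\circ$, $150^\circ$ and at the heights $-1,1,-1,1,-1,1$. These points are not coplanar. With $F=(p_1,p_2,p_4,p_5)$ we have
$$p_3=F\cdot(1,\sqrt3,2,\sqrt3),\qquad p_6=F\cdot(\sqrt3,2,\sqrt3,1),$$
and $1/\sqrt3<\sqrt3/2<2/\sqrt3<\sqrt3$. In the vertical projection the edges $p_2p_3$, $p_4p_5$, $p_6p_1$ cross each other, and there are no other crossings. The edge $p_2p_3$ passes first over $p_4p_5$ and then under $p_6p_1$, at the fractions $2-\sqrt3$ and $\sqrt3-1$ of its length. Rotation by $120^\circ$ sends $p_i$ to $p_{i+2}$, so the same holds cyclically. This is the standard diagram of a trefoil.
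\end{proof}

\section{Bending the Secant Rays}

Let $\gamma$ be a nontrivial tame knot, and let $V$ be a closed tubular neighborhood of $K$. All we will use is that $V$ is a tame knotted solid torus, that $K$ lies in its interior, and that $K$ is not null-homotopic in $V$. This is why the proof also covers the wild knots mentioned in the introduction.

\begin{prp}\label{loop}
A loop in $V\setminus K$ which is homotopic in $V$ to $K$ is not null-homotopic in $\R^3\setminus K$.
\end{prp}

\begin{proof}
Since $V$ is knotted, the loop theorem implies that $\pi_1(\partial V)$ injects into $\pi_1(\R^3\setminus \operatorname{int}V)$ \cite[Section 4B]{R}. It also injects into $\pi_1(V\setminus K)$. Indeed, an element of the kernel is a power of the meridian of $V$ which has linking number zero with $K$, and the meridian itself has nonzero linking number with $K$. By van Kampen's theorem, $\pi_1(\R^3\setminus K)$ is an amalgamated product into which $\pi_1(V\setminus K)$ injects. The given loop is nontrivial in $\pi_1(V\setminus K)$ because it is nontrivial in $\pi_1(V)$.
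\end{proof}

We now fix some constants for the rest of the paper.
\begin{itemize}
\item[1)] Choose $\rho>0$ so that all points within $2\rho$ of $K$ lie in $V$.
\item[2)] Choose $\delta\in(0,1/4)$ so that $|\gamma(s)-\gamma(t)|\le\rho/2$ whenever $|s-t|\le\delta$.
\item[3)] Choose $\mu\in(0,\rho/2)$ so that $|\gamma(s)-\gamma(t)|>2\mu$ whenever $s$ and $t$ are at least $\delta$ apart in $\R/\Z$.
\item[4)] Choose $M$ so that $|\gamma|\le M$, and put $L=2M+2\rho$, $r_0=\mu/M$ and $r_1=L/(2\mu)$.
\end{itemize}
Let $X\subseteq(\R/\Z)^2$ be the compact annulus of pairs $(a,b)$ with representatives satisfying $\delta\le b-a\le1-\delta$. Each such pair determines two compact sets
$$C(a,b)=\gamma([a+\delta,b-\delta]),\qquad D(a,b)=\gamma([b+\delta,a+1-\delta]),$$
where an interval whose endpoints are in the wrong order is empty. Thus $C$ is empty on the boundary circle $b-a=\delta$, and $D$ is empty on the boundary circle $b-a=1-\delta$. The sets $C$ and $D$ are more than $2\mu$ away from each other and from $\gamma(b)$. The rest of $K$ lies within $\rho/2$ of $\gamma(a)$ or $\gamma(b)$.

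For distinct points $x,y$, let $R(x,y)=\{y+r(y-x):r>0\}$ be the ray from $y$ pointing away from $x$. We parameterize a piece of the ray $R(\gamma(a),\gamma(b))$ by
$$\sigma(a,b;\ell)=\gamma(b)+\ell\,\frac{\gamma(b)-\gamma(a)}{|\gamma(b)-\gamma(a)|},\qquad \ell\in[\rho,L].$$
The next proposition is the Pannwitz--Schmitz--Denne argument, adapted to allow different perturbations of $\sigma$ for $C$ and for $D$.

\begin{prp}\label{bend}
Let $\sigma^+,\sigma^-:X\times[\rho,L]\to\R^3$ be continuous maps with $|\sigma^\pm-\sigma|\le\mu$. Then there is a pair $(a,b)\in X$ for which the path $\sigma^+(a,b;\cdot)$ meets $C(a,b)$ and the path $\sigma^-(a,b;\cdot)$ meets $D(a,b)$.
\end{prp}

\begin{proof}
Let $X^+$ be the closed set of pairs for which $\sigma^+$ meets $C$, and let $X^-$ be the closed set of pairs for which $\sigma^-$ meets $D$. Suppose that they are disjoint. Then the closed sets
$$X^+\cup\{b-a=1-\delta\}\qquad\text{and}\qquad X^-\cup\{b-a=\delta\}$$
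are also disjoint. Take a smooth function on $X$ which equals $1$ on the first and $0$ on the second. The preimage of a regular value in $(0,1)$ is a finite union of circles separating the two boundary components of $X$. One of these circles, say $\Gamma$, is essential in $X$. It misses $X^+\cup X^-$, and the coordinate $b$ goes once around $\R/\Z$ along it.

The two closed subsets of $X\times[\rho,L]$ on which $\sigma$ is within $\mu$ of $C$, and within $\mu$ of $D$, are disjoint. Choose a continuous function $\chi$ with values in $[0,1]$ which equals $1$ on the first and $0$ on the second, and put
$$\tau=\chi\sigma^++(1-\chi)\sigma^- .$$
Then $|\tau-\sigma|\le\mu$. Wherever $\tau$ meets $C$ we have $\tau=\sigma^+$, and wherever it meets $D$ we have $\tau=\sigma^-$. So $\tau$ avoids $C\cup D$ on $\Gamma\times[\rho,L]$. It also avoids the rest of $K$, since it stays more than $\rho/2$ away from $\gamma(a)$ and $\gamma(b)$.

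Thus $\tau$ is a homotopy in $\R^3\setminus K$ between its restrictions to $\Gamma\times\{\rho\}$ and $\Gamma\times\{L\}$. The second loop lies outside the ball of radius $M$, so it is null-homotopic in $\R^3\setminus K$. The first loop stays within $2\rho$ of $\gamma(b)$, so a straight-line homotopy in $V$ takes it to a loop going once around $K$. This contradicts Proposition \ref{loop}.
\end{proof}

From now on we also assume that $\gamma$ has no planar subarc. Let $Q\subseteq X$ be the closed set of pairs $(a,b)$ for which $R(\gamma(a),\gamma(b))$ meets both $C(a,b)$ and $D(a,b)$. If we write a point of this ray as $\gamma(b)+r(\gamma(b)-\gamma(a))$, then the points of $C\cup D$ on it, and the points $\sigma(a,b;\ell)$, all have $r\in[r_0,r_1]$.

For $0<\eps<\delta$, we define an \emph{$\eps$-trefoil} to be a sequence $a_1<a_2<c<b_1<b_2<d<a_1+1$ with the following properties.
\begin{itemize}
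\item[1)] The gaps $a_2-a_1$ and $b_2-b_1$ are at most $\eps$, and the other four gaps are at least $\delta-\eps$.
\item[2)] The frame $F=(\gamma(a_1),\gamma(a_2),\gamma(b_1),\gamma(b_2))$ is not coplanar.
\item[3)] We have $\gamma(c)=F\cdot w$ and $\gamma(d)=F\cdot w'$ with $w\succ w'$.
\end{itemize}
By Proposition \ref{hex}, an $\eps$-trefoil gives an inscribed trefoil. We will find $\eps$-trefoils for all small $\eps$, by different arguments according to whether $Q$ has interior.

\section{Open Sets of Quadrisecants}

A continuous arc can meet every line in an open family of lines, so we cannot simply assume that $Q$ is small. When $Q$ has interior, we take two of the quadrisecants and move them slightly. The following proposition supplies a motion in a prescribed direction.

\begin{prp}\label{above}
Let $A$ and $B$ be disjoint compact subarcs of $K$, and let $v$ be a nonzero vector. Suppose that for each $(x,y)\in A\times B$ we have marked a point $m(x,y)=y+r(y-x)$ with $r=r(x,y)\in[r_0,r_1]$. No continuity is required. Then there are pairs $(x,y),(x',y')\in A\times B$ and a number $h>0$ such that
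$$m(x,y)+hv\in R(x',y').$$
\end{prp}

\begin{proof}
Suppose not, and regard $v$ as pointing vertically upward. Then no ray $R(x',y')$ passes directly above a marked point. This remains true when $B$ is replaced by a subarc. We write $\bar p$ for the projection of a point $p$ to a horizontal plane.

Fix $x\in A$ and a sequence $z_n\to x$ in $A\setminus\{x\}$. Let $\Lambda_n$ be the line through $x$ and $z_n$, and let $\Pi_n$ be a vertical plane containing it. Passing to a subsequence, we may assume that $\Lambda_n\to\Lambda$ and $\Pi_n\to\Pi$. Shrink $B$ so that it misses $\Pi$, and then so that
$$\max_{y\in B}|\bar y-\bar x|<(1+r_0)\min_{y\in B}|\bar y-\bar x| .$$
For large $n$, the arc $B$ lies on one side of $\Pi_n$, and the following holds.
\begin{itemize}
\item[$(*)$] Measured horizontally from $x$ or from $z_n$, every point of $B$ is closer than all the marked points $m(x,y)$ and $m(z_n,y)$, $y\in B$.
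\end{itemize}
The line $\Lambda_n$ is not vertical. Otherwise $R(x,y)$ and $R(z_n,y)$ would be disjoint rays with the same projection, and one would pass above the marked point of the other.

For $p$ on the side of $\Pi_n$ containing $B$, let $\omega_n(p)\in(0,\pi)$ be the angle between $\bar p-\bar x$ and $\bar z_n-\bar x$. Let $\theta_n(p)\in(0,\pi)$ be the dihedral angle along $\Lambda_n$ from the lower half of $\Pi_n$ to the half-plane containing $p$. The function $\theta_n$ increases when $p$ moves up, and it is constant along rays issuing from $x$ or $z_n$. After passing to a further subsequence, $\omega_n$ and $\theta_n$ converge uniformly on $B$ to functions $\omega$ and $\theta$. Here $\omega$ is an angle about the vertical line through $x$, and $\theta$ is an angle about $\Lambda$. Each difference $\omega_n-\omega$ is constant on $B$. The level sets of $\omega$ and $\theta$ lie in planes, so neither function is constant on a subarc of $B$.

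Fix a compact interval $I$ of positive length in the interior of $\omega(B)$. We claim that there are numbers $\eta_n\to0$ such that, for large $n$, every $y\in B$ with $\omega(y)\in I$ has companions $y^-,y^+\in B$ satisfying
\begin{equation}\label{step}
\theta_n(y^\pm)\le\theta_n(y),\qquad \omega(y)-\eta_n\le\omega(y^-)<\omega(y)<\omega(y^+)\le\omega(y)+\eta_n .
\end{equation}

To find $y^-$, put $m=m(x,y)$. The vertical plane through $x$ and $m$ has points of $B$ on both sides of it, at distances bounded below independently of $y$. For large $n$, the vertical plane through $z_n$ and $m$ therefore contains a point $y^-\in B$. By $(*)$, the point $\bar y^-$ lies strictly between $\bar z_n$ and $\bar m$. Hence $\omega(y^-)<\omega(y)$, and the difference tends to zero uniformly in $y$. The ray $R(z_n,y^-)$ meets the vertical line through $m$ at a point $m'$ which is not above $m$, so
$$\theta_n(y^-)=\theta_n(m')\le\theta_n(m)=\theta_n(y).$$

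To find $y^+$, put $m=m(z_n,y)$. Now $\bar y$ lies strictly between $\bar z_n$ and $\bar m$, so $\omega_n(m)>\omega_n(y)$, and again the difference tends to zero uniformly. For large $n$ there is thus a point $y^+\in B$ with $\omega_n(y^+)=\omega_n(m)$. By $(*)$, the ray $R(x,y^+)$ meets the vertical line through $m$. It does not pass above $m$, so $\theta_n(y^+)\le\theta_n(m)=\theta_n(y)$. This proves the claim.

Now take $y_0\in B$ with $\omega(y_0)\in I$, and take $\omega^*\in I$. Consider the compact set of $y\in B$ for which $\theta_n(y)\le\theta_n(y_0)$ and $\omega(y)$ lies in the closed interval between $\omega(y_0)$ and $\omega^*$. Choose $y_n$ in this set with $\omega(y_n)$ as close to $\omega^*$ as possible. By (\ref{step}), we have $|\omega(y_n)-\omega^*|\le\eta_n$. A limit point $y$ of the sequence $y_n$ satisfies
\begin{equation}\label{reach}
\omega(y)=\omega^*,\qquad\theta(y)\le\theta(y_0).
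\end{equation}

Finally, two points of $B$ with the same value of $\omega$ lie on the same ray issuing from $x$. Otherwise, by $(*)$, the higher of their two rays would pass above the marked point of the lower one. So on $B$ the function $\theta$ depends only on $\omega$. As $y_0$ and $\omega^*$ were arbitrary, (\ref{reach}) shows that $\theta$ is constant on $\{y\in B:\omega(y)\in I\}$. This set contains a subarc, which is a contradiction.
\end{proof}

\begin{prp}\label{thick}
If $Q$ has an interior point, then there is an $\eps$-trefoil for every $\eps\in(0,\delta)$.
\end{prp}

\begin{proof}
Choose open intervals $S,T$ of length at most $\eps$ with $S\times T\subseteq Q$. Since there is no planar subarc, we can choose $s_1<s_2$ in $S$ and $t_1<t_2$ in $T$ so that $F^0=(\gamma(s_1),\gamma(s_2),\gamma(t_1),\gamma(t_2))$ is not coplanar. Put
$$\kappa=\frac{r_0}{2(1+r_0)},\qquad v=F^0\cdot(\kappa,1,-1,-\kappa).$$
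The vector $v$ is parallel to neither $\gamma(t_1)-\gamma(s_1)$ nor $\gamma(t_2)-\gamma(s_2)$.

For large $k$, let $S_i\subseteq S$ and $T_i\subseteq T$ be the closed intervals of radius $1/k$ about $s_i$ and $t_i$. Apply Proposition \ref{above} to $\gamma(S_1)$, $\gamma(T_1)$ and $v$, marking a point of $D$ on each ray. Apply it also to $\gamma(S_2)$, $\gamma(T_2)$ and $-v$, marking a point of $C$ on each ray. We obtain $a_i\in S_i$, $b_i\in T_i$, marked points $\gamma(d)$ and $\gamma(c)$, and positive numbers $h,h',r,r'$ with
\begin{align*}
\gamma(d)+hv&=\gamma(b_1)+r\,(\gamma(b_1)-\gamma(a_1)),\\
\gamma(c)-h'v&=\gamma(b_2)+r'(\gamma(b_2)-\gamma(a_2)).
\end{align*}
The parameters have the order and gaps required of an $\eps$-trefoil.

Let $k\to\infty$. Since $\gamma(d)$ is a marked point, it is within $o(1)$ of $\gamma(b_1)+\tilde r(\gamma(b_1)-\gamma(a_1))$ for some $\tilde r\in[r_0,r_1]$. The vectors $v$ and $\gamma(b_1)-\gamma(a_1)$ are uniformly independent, so $h\to0$ and $r-\tilde r\to0$. In the same way, $h'\to0$ and $r'$ is within $o(1)$ of $[r_0,r_1]$.

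The frame $F=(\gamma(a_1),\gamma(a_2),\gamma(b_1),\gamma(b_2))$ tends to $F^0$. So it is eventually not coplanar, and $v=F\cdot e$ for a vector $e\in W_0$ tending to $(\kappa,1,-1,-\kappa)$. We have $\gamma(c)=F\cdot w$ and $\gamma(d)=F\cdot w'$, where
$$w=(0,0,1+r',r')+h'e,\qquad w'=(r,1+r,0,0)-he .$$
For large $k$ all eight entries are positive. Up to factors $1+o(1)$, the four ratios $w_i/w_i'$ are
$$\frac{\kappa h'}{r},\qquad\frac{h'}{1+r},\qquad\frac{1+r'}{h},\qquad\frac{r'}{\kappa h}.$$
They are eventually increasing, by the choice of $\kappa$ and because $h,h'\to0$. Hence $w\succ w'$.
\end{proof}

\section{Constructing Trefoils from Short Chords}

Suppose now that $Q$ is nowhere dense. We will attach short chords to $\gamma(a)$ and $\gamma(b)$, and use the resulting frames to define $\sigma^+$ and $\sigma^-$. The difficulty is that some of these frames will be coplanar. We handle them with the next proposition, which says that two independent local adjustments are enough to cover a nowhere dense subset of a surface.

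\begin{prp}\label{two}
Let $Z\subseteq X$ be compact and nowhere dense, and let $E$ be a nonempty convex subset of a normed space. Suppose that for each $z\in Z$ we are given an open neighborhood $U_z$ of $z$ in $X$ and two elements $e_1(z),e_2(z)\in E$. Then there are continuous maps $f_1,f_2:X\to E$ with the following property: for each $p\in Z$ there are $z\in Z$ and $i\in\{1,2\}$ such that $p\in U_z$ and $f_i(p)=e_i(z)$.
\end{prp}

\begin{proof}
Take a square grid on the torus $(\R/\Z)^2$, fine compared with a Lebesgue number of the cover of $Z$ by the sets $U_z$. Since $Z$ is closed and nowhere dense, we can translate the grid so that its vertices miss $Z$. Choose $\eta>0$, much smaller than the mesh, so that $Z$ misses the closed squares of side $2\eta$ centered at the vertices.

Let $Z_1$ be the set of points of $Z$ at distance at most $\eta$ from a grid line, and let $Z_2$ be the set of those at distance at least $\eta$ from every grid line. Then $Z=Z_1\cup Z_2$. The set $Z_1$ is a union of disjoint compact pieces, one for each edge, and $Z_2$ is a union of disjoint compact pieces, one for each face. Every nonempty piece lies in some $U_z$. On each piece of $Z_i$, let $f_i$ be the corresponding constant $e_i(z)$. Extend $f_i$ to $X$ by a partition of unity.
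\end{proof}

\begin{prp}\label{frames}
Suppose that $Q$ is nowhere dense, and let $\eps\in(0,\delta)$. There are continuous functions $\xi_1,\xi_2:X\to(0,\eps)$ such that the frames
$$F(a,b)=\big(\gamma(a),\ \gamma(a+\xi_1(a,b)),\ \gamma(b),\ \gamma(b+\xi_2(a,b))\big)$$
have the following properties.
\begin{itemize}
\item[1)] If $(a,b)\in Q$, then $F(a,b)$ is not collinear.
\item[2)] The closed set of pairs for which $F(a,b)$ is coplanar is nowhere dense.
\end{itemize}
\end{prp}

\begin{proof}
For each $z=(a,b)\in Q$, choose $e_1(z),e_2(z)\in(0,\eps)$ so that neither $\gamma(a+e_1(z))$ nor $\gamma(b+e_2(z))$ lies on the line through $\gamma(a)$ and $\gamma(b)$. The same two numbers work for all pairs in a neighborhood $U_z$ of $z$. Proposition \ref{two}, with $E=(0,\eps)$, gives functions satisfying 1).

Since $X$ and $Q$ are compact, the pairs $(\xi_1,\xi_2)$ with values in $(0,\eps)$ which satisfy 1) form a nonempty open subset $\mathcal O$ of the Banach space of continuous maps $X\to\R^2$. Fix $p\in X$. The elements of $\mathcal O$ for which $F(p)$ is not coplanar form an open subset, and this subset is dense. Indeed, as there is no planar subarc, we can add an arbitrarily small constant to $\xi_1$ to make the first three points of $F(p)$ non-collinear, and then one to $\xi_2$ to move the fourth point off their plane. By the Baire category theorem, some element of $\mathcal O$ makes $F(p)$ non-coplanar for all $p$ in a countable dense subset of $X$. It satisfies 2).
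\end{proof}

\begin{prp}\label{thin}
If $Q$ is nowhere dense, then there is an $\eps$-trefoil for every sufficiently small $\eps>0$.
\end{prp}

\begin{proof}
For $\lambda\in(0,1)$ and $r\in[r_0,r_1]$, define two elements of $W$ by
\begin{align*}
w^+(r)&=\big(\lambda r,\ \tfrac13(1+r),\ \tfrac23(1+r),\ (1-\lambda)r\big),\\
w^-(r)&=\big((1-\lambda)r,\ \tfrac23(1+r),\ \tfrac13(1+r),\ \lambda r\big).
\end{align*}
The ratios of the entries of $w^+(r)$ to those of $w^-(r')$ are
$$\frac{\lambda}{1-\lambda}\cdot\frac r{r'},\qquad\frac12\cdot\frac{1+r}{1+r'},\qquad 2\cdot\frac{1+r}{1+r'},\qquad\frac{1-\lambda}{\lambda}\cdot\frac r{r'}.$$
Fix $\lambda$ so small that these increase for all $r,r'\in[r_0,r_1]$. By compactness there is $\nu>0$ such that
\begin{equation}\label{order}
w^+(r)+e\succ w^-(r')+e'
\end{equation}
for all $r,r'\in[r_0,r_1]$ and all $e,e'\in W_0$ of norm at most $\nu$. Decreasing $\nu$, we may also assume that $|F\cdot e|\le\mu/2$ for all such $e$ and all frames $F$ with points on $K$.

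Let $F(a,b)$ be the frames given by Proposition \ref{frames}. Let $E$ be the convex set of continuous maps $e:[\rho,L]\to W_0$ with supremum norm at most $\nu$. For $e\in E$, define
$$\sigma_e^\pm(a,b;\ell)=F(a,b)\cdot\big(w^\pm(r)+e(\ell)\big),\qquad\text{where } r=\frac{\ell}{|\gamma(b)-\gamma(a)|}.$$
If both chords of the frame were shrunk to points, $F(a,b)\cdot w^\pm(r)$ would equal $\sigma(a,b;\ell)$. So for small $\eps$, uniform continuity of $\gamma$ gives $|\sigma_e^\pm-\sigma|\le\mu$ for all $e\in E$.

Let $Y$ be the set of pairs $(a,b)\in X$ for which some path $\sigma^+_e(a,b;\cdot)$ meets $C(a,b)$ and some path $\sigma^-_{e'}(a,b;\cdot)$ meets $D(a,b)$. This condition involves only one value of $e$ and one of $e'$, and these range over a compact ball, so $Y$ is closed. Let $Z$ be the set of pairs in $Y$ whose frame is coplanar. It is compact and nowhere dense.

Take $z=(a,b)\in Z$. If $F(z)$ were collinear, all the paths $\sigma_e^\pm(z;\cdot)$ would lie on the line through $\gamma(a)$ and $\gamma(b)$. Being within $\mu$ of $\sigma$, they would lie on $R(\gamma(a),\gamma(b))$. Then $z$ would belong to $Q$, contrary to Proposition \ref{frames}. So $F(z)$ spans a plane $\Pi$.

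The compact set $K\cap\Pi$ contains no subarc of $K$, so it has topological dimension at most zero. A set of dimension at most zero has empty interior and disconnects no open disc in the plane \cite[Theorem IV 4]{HW}. Hence every path in $\Pi$ is a uniform limit of paths in $\Pi\setminus K$. We apply this to the two paths $\sigma^\pm_0(z;\cdot)$. The linear map $e\mapsto F(z)\cdot e$ takes $W_0$ onto the space of vectors parallel to $\Pi$, so it has a linear right inverse. It follows that there are $e_1(z),e_2(z)\in E$ for which both $\sigma^+_{e_1(z)}(z;\cdot)$ and $\sigma^-_{e_2(z)}(z;\cdot)$ miss $K$. By compactness, the paths $\sigma^+_{e_1(z)}(p;\cdot)$ and $\sigma^-_{e_2(z)}(p;\cdot)$ still miss $K$ for all $p$ in a neighborhood $U_z$ of $z$.

Proposition \ref{two} now gives continuous maps $f_1,f_2:X\to E$. Put
$$\sigma^+(p;\ell)=\sigma^+_{f_1(p)}(p;\ell),\qquad\sigma^-(p;\ell)=\sigma^-_{f_2(p)}(p;\ell).$$
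For every $p\in Z$, at least one of these two paths misses $K$. On the other hand, Proposition \ref{bend} gives a pair $(a,b)$ for which $\sigma^+$ passes through a point $\gamma(c)\in C(a,b)$ and $\sigma^-$ passes through a point $\gamma(d)\in D(a,b)$. This pair lies in $Y\setminus Z$, so its frame is not coplanar. By (\ref{order}), the sequence
$$a<a+\xi_1(a,b)<c<b<b+\xi_2(a,b)<d$$
is an $\eps$-trefoil.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $Q$ is closed, so either it has an interior point or it is nowhere dense. By Propositions \ref{thick} and \ref{thin}, there are $\eps$-trefoils for all small $\eps$. By Proposition \ref{hex}, they give inscribed trefoils.

Let $\eps\to0$, normalize $a_1$ to lie in $[0,1)$, and pass to a subsequence along which all six parameters converge. The limit has the form $(a,a,c,b,b,d)$ with $a<c<b<d<a+1$. In an $\eps$-trefoil the entries of $w$ and $w'$ are positive. Hence the third and sixth vertices each lie on a ray $R(x,y)$ with $x$ on the chord $[\gamma(a_1),\gamma(a_2)]$ and $y$ on the chord $[\gamma(b_1),\gamma(b_2)]$. In the limit, $\gamma(c)$ and $\gamma(d)$ are distinct points of $R(\gamma(a),\gamma(b))$.

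If $\gamma(c)$ is nearer to $\gamma(b)$ than $\gamma(d)$ is, then $(s_1,s_2,s_3,s_4)=(a,c,b,d)$ gives an alternating quadrisecant. Otherwise $(s_1,s_2,s_3,s_4)=(c,b,d,a+1)$ does. The vertices of our trefoils converge to its four points.
\end{proof}

\section{Questions}

Every nontrivial tame knot has an alternating quadrisecant, whether or not it has planar subarcs \cite{D}, and Proposition \ref{bend} does not use the hypothesis on subarcs either. We expect that Theorem \ref{main} does not need it to produce a trefoil.

\begin{cnj}
Every nontrivial tame knot has an inscribed trefoil.
\end{cnj}

The hypothesis is used in Sections 4 and 5, and the main obstacle to removing it is the following. If a quadrisecant starts with two points on subarcs lying in a common plane, then all nearby frames lie in that plane, and so do all the paths $\sigma^\pm_e$. A trefoil has to be found using points elsewhere on the knot. These must lie on suitable sides of the plane and in suitable positions in the cyclic order, and we have not found a way to choose them consistently over the whole annulus $X$.

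There is also the question of handedness, raised in \cite{H} and taken up in \cite{Y}. The proof of Proposition \ref{hex} shows that the handedness of an $\eps$-trefoil is determined by the orientation of its frame, but Proposition \ref{bend} does not say which orientation occurs. Is there a knot invariant, such as the signature, whose sign forces an inscribed trefoil of a given handedness?

\begin{thebibliography}{9}

\bibitem{C} J.~A. Calvo. Geometric knot spaces and polygonal isotopy. \emph{J. Knot Theory Ramifications} 10 (2001), 245--267.

\bibitem{D} E.~Denne. Alternating quadrisecants of knots. arXiv:math/0510561, 2005.

\bibitem{H} C.~Hugelmeyer. Inscribed trefoil knots. arXiv:1804.09818, 2018.

\bibitem{HW} W.~Hurewicz and H.~Wallman. \emph{Dimension Theory}. Princeton University Press, 1941.

\bibitem{P} E.~Pannwitz. Eine elementargeometrische Eigenschaft von Verschlingungen und Knoten. \emph{Math. Ann.} 108 (1933), 629--672.

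\bibitem{PS} A.~Petrunin and S.~Stadler. Six proofs of the F\'ary--Milnor theorem. arXiv:2203.15137, 2022.

\bibitem{R} D.~Rolfsen. \emph{Knots and Links}. Publish or Perish, 1976.

\bibitem{S} C.~Schmitz. The theorem of F\'ary and Milnor for Hadamard manifolds. \emph{Geom. Dedicata} 71 (1998), 83--90.

\bibitem{Y} J.~Yoshida. Smooth knots with odd quadratic term of the Conway polynomial have inscribed trefoils. arXiv:2410.05543, 2024.

\end{thebibliography}

\end{document}
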